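\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{bigthm}{\sc Theorem}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{\sc Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\scA}{\mathcal A}
\newcommand{\scD}{\mathcal D}
\newcommand{\scM}{\mathcal M}
\newcommand{\scQ}{\mathcal Q}
\newcommand{\scZ}{\mathcal Z}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Equivalence of quotient Hilbert modules -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 47B13, 47B32}
\keywords{Hilbert modules, Quotient modules, Reproducing kernels, Curvature}

\begin{document}

\begin{abstract}
Let $\scM$ be a quasi-free Hilbert module of rank one on a bounded domain in
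$\C^m$, and let $\scQ$ be its quotient by the functions vanishing to order $k$
on a hypersurface. Douglas and Misra classified these quotients by means of jet
bundles. We give a short, self-contained proof of their theorem, for every $k$,
which consists in comparing two Gram matrices at a single point. It uses
neither a model for $\scQ$ nor a vector bundle on the hypersurface, and it
requires no additional hypothesis on $\scQ$.
\end{abstract}

\maketitle

\section{Introduction}

Questions about commuting operators can often be translated into questions of
complex geometry. The best known case is that of the multiplication operators
on a Hilbert space of holomorphic functions, such as the Hardy or the Bergman
space. The kernel functions of the space form a hermitian line bundle, and the
work of Cowen and Douglas \cite{CD} and of Curto and Salinas \cite{CS} shows
that its curvature determines the operators up to unitary equivalence.

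Such a space $\scM$ is a module over an algebra of holomorphic functions. Given
a hypersurface $\scZ$ and an integer $k\geq1$, the functions vanishing to order
$k$ on $\scZ$ form a submodule $\scM_0$, and one obtains an exact sequence
\[
0\longleftarrow\scQ\longleftarrow\scM\longleftarrow\scM_0\longleftarrow0 .
\]
The problem is to decide how much of the geometry of $\scM$ is retained by
$\scQ$.

The case $k=1$ was treated in \cite{DM1}. For general $k$, Douglas, Misra and
Varughese \cite{DMV} realized $\scQ$ as a module of jets on $\scZ$. From this
model Douglas and Misra obtained complete invariants, first for $k=2$
\cite{DM2} and then for all $k$ \cite[Theorem 1]{DM}. Their proof passes from
module isomorphisms to isometries of rank $k$ jet bundles, represents the
latter by triangular Toeplitz matrices, and compares the jet metrics by the
Leibniz rule and an induction on $k$. Chen and Douglas \cite{ChD} treated
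vector valued functions by localizing operator tuples (see the account in
\cite[Section 1]{Deb}). Deb \cite{Deb} extended the classification to higher
codimension. He too builds a jet model, places it in a Cowen--Douglas class
over $\scZ$, and compares jet bundles, using normalized frames.

Our goal is to prove the theorem of Douglas and Misra directly. Although
$\scQ$ has rank $k$ over $\scZ$, as a module over the ambient algebra it has a
single generator, the class of the constant $1$. An isomorphism is therefore
described by one scalar function $\psi$, the image of that generator. This
function is precisely the change of frame that the theorem calls for, so the
jet model, the jet bundle and the matrix calculations can all be omitted.

The devices we use are classical. Defining a unitary by matching the Taylor
coefficients of two frames goes back to Calabi \cite{Cal} and to Cowen and
Douglas; see \cite[Section 1]{Mis}. Rescaling a kernel by a holomorphic
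function is the criterion for equivalence in \cite{CS}. Recovering a module map
from the image of a generator is familiar from the commutant of the shift; for
quasi-free modules, compare \cite{DMq}. Finally, Lemma \ref{function} is a form
of the function theoretic lemma in \cite[Section 5]{DM}, and is proved afresh.
Our contribution is to apply these devices to the quotient itself.

The results are stated in Section 2 and proved in Sections 3 and 4. The last
two sections contain complements on which the proof does not depend.

\section{Main Results}

\subsection{}
Let $\Omega\subseteq\C^m$ be a bounded domain and let $\scA(\Omega)$ be the
uniform closure on $\overline\Omega$ of the functions holomorphic near
$\overline\Omega$. A \emph{quasi-free Hilbert module of rank one} is a Hilbert
space $\scM$ of holomorphic functions on $\Omega$ such that
\begin{enumerate}
\item[(Q1)] the point evaluations are locally uniformly bounded;
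\item[(Q2)] multiplication by each $f\in\scA(\Omega)$ is a bounded operator on
$\scM$;
\item[(Q3)] $\scA(\Omega)$ is a dense subspace of $\scM$.
\end{enumerate}
This is the definition of \cite[Section 2]{DM}, with the completion of
$\scA(\Omega)$ regarded as a space of functions. Let $K$ be the reproducing
kernel, so that $h(z)=\inner{h}{K(\cdot,z)}$. The hermitian metric of the
associated line bundle is
\[
\varrho(z)=\|K(\cdot,z)\|^2 ,
\]
which is positive because $1\in\scM$.

\subsection{}
Let $\scZ\subseteq\Omega$ be a hypersurface, by which we mean a connected
complex submanifold of codimension one. Fix any $p\in\scZ$ and any holomorphic
coordinates $z_1,\ldots,z_m$ near $p$ in which $p=0$ and $\scZ=\{z_1=0\}$. The
submodule of functions vanishing to order $k$ on $\scZ$ is
\begin{equation}\label{local}
\scM_0=\{h\in\scM:\ z_1^k \text{ divides the germ of $h$ at } 0\}.
\end{equation}
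Indeed, the points of $\scZ$ near which $h$ vanishes to order $k$ along $\scZ$
form an open subset of $\scZ$. This subset is also closed, by the identity
theorem applied in a chart to the functions $(\partial_1^jh)|_{\scZ}$, $j<k$.
Connectedness is used only to obtain \eqref{local}, and this local description
of $\scM_0$ is a standing convention in \cite[Sections 1 and 4]{DM}.

Let $P$ be the orthogonal projection onto $\scQ=\scM\ominus\scM_0$. The module
action on $\scQ$ is $f\cdot h=P(fh)$. Since $\scM_0$ is a submodule,
$f\cdot Ph=P(fh)$ for all $h\in\scM$. Two modules are \emph{isomorphic} if
there is a unitary module map between them. A tilde marks the objects attached
to a second module $\tilde\scM$, with the same $\scZ$ and $k$.

\subsection{}
Let $\scD_k$ be the matrix of differential operators $\overline{L'}L$, where
$L$ and $L'$ run through the list
\begin{equation}\label{list}
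\partial_m,\ \ldots,\ \partial_2,\quad
\partial_1,\ \partial_1^2,\ \ldots,\ \partial_1^{k-1}.
\end{equation}
For $k=1$ no power of $\partial_1$ occurs.

\begin{Definition}[\cite{DM}]
The metrics $\varrho$ and $\tilde\varrho$ are \emph{equivalent to order $k$ on
$\scZ$} if $\scD_k\log(\tilde\varrho/\varrho)=0$ on $\scZ$.
\end{Definition}

Every entry of $\scD_k$ annihilates pluriharmonic functions, so this condition
does not depend on the frames used to write the metrics.

\begin{bigthm}[Douglas--Misra]\label{main}
Let $\scM$ and $\tilde\scM$ be quasi-free Hilbert modules of rank one over
$\scA(\Omega)$, and let $k\geq1$. The quotients $\scQ$ and $\tilde\scQ$ are
isomorphic if and only if $\varrho$ and $\tilde\varrho$ are equivalent to order
$k$ on $\scZ$.
\end{bigthm}

In \cite{DM} the quotients are assumed to lie in a class
$\mathrm B_k(\Omega,\scZ)$, which requires in addition that their jet models be
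quasi-free of rank $k$ over $\scZ$. We do not need that assumption. The second
theorem of \cite{DM} is a special case of the first.

\begin{bigthm}[Douglas--Misra]\label{main2}
For $k=2$, the quotients $\scQ$ and $\tilde\scQ$ are isomorphic if and only if
the tangential, transverse and mixed components of the curvatures of $\varrho$
and $\tilde\varrho$ agree on $\scZ$.
\end{bigthm}

\section{Reproducing kernels relative to a hypersurface}

\subsection{}
We write the Taylor series of a holomorphic germ $h$ and of a real analytic
germ $r$ at $0$ as $\sum h_\alpha z^\alpha$ and
$\sum r_{\alpha\beta}z^\alpha\bar z^\beta$. Let
\[
\Lambda=\{\alpha\in\mathbb Z_{\geq0}^m:\ \alpha_1<k\},
\]
and write $r\equiv s$ if $r_{\alpha\beta}=s_{\alpha\beta}$ for all
$\alpha,\beta\in\Lambda$. This is congruence modulo the ideal
$(z_1^k,\bar z_1^k)$ in the ring of complex valued real analytic germs, so
congruences may be multiplied by any germ. By \eqref{local}, a function
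$h\in\scM$ lies in $\scM_0$ exactly when $h\equiv0$. In particular
$Ph\equiv h$, and congruent elements of $\scQ$ are equal.

\subsection{}
The Taylor coefficients of a metric form a Gram matrix.

\begin{Lemma}\label{gram}
For each holomorphic germ $\psi$ at $0$ there are vectors $x_\alpha\in\scQ$,
$\alpha\in\Lambda$, such that
\begin{equation}\label{x}
\inner{h}{x_\alpha}=(\psi h)_\alpha\quad(h\in\scM),\qquad
\inner{x_\beta}{x_\alpha}=(|\psi|^2\varrho)_{\alpha\beta}.
\end{equation}
If $\psi(0)\neq0$, their span is dense in $\scQ$.
\end{Lemma}

\begin{proof}
Put $\gamma(z)=\overline{\psi(z)}K(\cdot,z)$. Then
\[
\inner{h}{\gamma(z)}=\psi(z)h(z),\qquad
\|\gamma(z)\|^2=|\psi(z)|^2\varrho(z).
\]
Being locally bounded and weakly anti-holomorphic, $\gamma$ has an absolutely
convergent expansion $\gamma(z)=\sum\bar z^\alpha x_\alpha$ in $\scM$ near $0$.
Comparing coefficients gives \eqref{x}. Thus $h$ is orthogonal to all
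$x_\alpha$, $\alpha\in\Lambda$, if and only if $\psi h\equiv0$. This holds for
every $h\in\scM_0$, and for no other $h$ if $\psi(0)\ne0$.
\end{proof}

Applying the lemma to $\tilde\scM$ and the germ $1$, we obtain vectors
$y_\alpha$, $\alpha\in\Lambda$, which span a dense subspace of $\tilde\scQ$ and
satisfy
\begin{equation}\label{y}
\inner{h}{y_\alpha}=h_\alpha\quad(h\in\tilde\scM),\qquad
\inner{y_\beta}{y_\alpha}=\tilde\varrho_{\alpha\beta}.
\end{equation}

\section{Equivalence of quotient modules}

We show that both conditions in Theorem \ref{main} amount to the following one:
\begin{equation}\label{star}
\tilde\varrho\equiv|\psi|^2\varrho\quad
\text{for some holomorphic germ $\psi$ at $0$.}
\end{equation}
Here $\psi(0)\neq0$ automatically, because $\tilde\varrho(0)>0$.

\begin{Lemma}\label{function}
Let $u=\log(\tilde\varrho/\varrho)$. Then $\scD_ku=0$ on $\scZ$ near $0$ if and
only if \eqref{star} holds.
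\end{Lemma}

\begin{proof}
A real analytic function vanishes on $\scZ$ near $0$ exactly when it and all
its derivatives in $z_j,\bar z_j$, $j\geq2$, vanish at $0$. The products of the
operators \eqref{list} with monomials in $\partial_2,\ldots,\partial_m$ are
exactly the $\partial^\alpha$ with $0\neq\alpha\in\Lambda$. So the condition on
$\scD_ku$ says that
\begin{equation}\label{mixed}
u_{\alpha\beta}=0\quad\text{for all }\alpha,\beta\in\Lambda\setminus\{0\}.
\end{equation}
Since $u$ is real, \eqref{mixed} holds if and only if $u\equiv g+\bar g$ for
some holomorphic germ $g$; one may take
$g=\frac12u_{00}+\sum_{\alpha\neq0}u_{\alpha0}z^\alpha$. Now $(e^t-1)/t$ is
analytic and positive on the real line, so $e^u-e^{g+\bar g}$ is the product of
$u-g-\bar g$ and an invertible germ. Hence $u\equiv g+\bar g$ if and only if
$\tilde\varrho\equiv|e^g|^2\varrho$. As every holomorphic germ with
$\psi(0)\ne0$ is of the form $e^g$, the lemma follows.
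\end{proof}

\begin{Proposition}\label{module}
The modules $\scQ$ and $\tilde\scQ$ are isomorphic if and only if \eqref{star}
holds.
\end{Proposition}

\begin{proof}
By \eqref{x} and \eqref{y}, a germ $\psi$ satisfies \eqref{star} exactly when
its vectors $x_\alpha$ have the same Gram matrix as the $y_\alpha$.

Let $V:\scQ\to\tilde\scQ$ be a unitary module map, and take $\psi=VP1$. For
$f\in\scA(\Omega)$ we have $VPf=V(f\cdot P1)=f\cdot\psi\equiv\psi f$, whence
\[
\inner{f}{V^*y_\alpha}=\inner{VPf}{y_\alpha}=(\psi f)_\alpha
=\inner{f}{x_\alpha},\qquad\alpha\in\Lambda.
\]
By (Q3), $V^*y_\alpha=x_\alpha$. So the Gram matrices agree.

Conversely, suppose that $\psi$ satisfies \eqref{star}. The two families have
the same Gram matrix and span dense subspaces of $\scQ$ and $\tilde\scQ$, so
$x_\alpha\mapsto y_\alpha$ extends to a unitary $V:\scQ\to\tilde\scQ$. For
$h\in\scQ$, the equalities $\inner{Vh}{y_\alpha}=\inner{h}{x_\alpha}$ say that
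$Vh\equiv\psi h$. Therefore, for $f\in\scA(\Omega)$,
\[
V(f\cdot h)\equiv\psi\,P(fh)\equiv\psi fh\equiv f\,Vh\equiv f\cdot Vh .
\]
Congruent elements of $\tilde\scQ$ are equal, so $V$ is a module map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{function} and Proposition \ref{module}, the quotients are
isomorphic if and only if $\scD_k\log(\tilde\varrho/\varrho)=0$ on $\scZ$ near
$p$. Since $p$ and the coordinates were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The entries of $\scD_2\log\varrho$ are the functions
$\bar\partial_i\partial_j\log\varrho$, $1\leq i,j\leq m$. Up to sign these are
the coefficients of the curvature: tangential for $i,j\geq2$, transverse for
$i=j=1$, and mixed otherwise. Now apply Theorem \ref{main}.
\end{proof}

\section{Applications and Examples}

\subsection{}
The argument applies in any codimension. Let $\scZ$ be a connected submanifold
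given near $p$ by $z_1=\cdots=z_d=0$, and put
$\Lambda=\{\alpha:\alpha_1+\cdots+\alpha_d<k\}$. Then $\equiv$ is congruence
modulo the ideal generated by the $z^\alpha$ and $\bar z^\alpha$ with
$\alpha\notin\Lambda$, and the submodule of functions vanishing to order $k$ on
$\scZ$ is again $\{h\in\scM:h\equiv0\}$. Lemma \ref{gram}, Proposition
\ref{module} and the equivalence of \eqref{mixed} with \eqref{star} hold with
the same proofs. Hence the numbers
\[
(\partial^\alpha\bar\partial^\beta\log\varrho)(p),\qquad
\alpha,\beta\in\Lambda\setminus\{0\},
\]
form a complete set of invariants for $\scQ$. This is the quasi-free rank one
case of the problem studied in \cite{Deb}.

\subsection{}
The convention \eqref{local} cannot be dropped. On $\D^2$ take
\[
K(z,w)=(1-z_1\bar w_1)^{-1}(1-z_2\bar w_2)^{-1},\qquad
\tilde K(z,w)=(1-z_1\bar w_1)^{-1}K(z,w),
\]
with $k=1$ and the disconnected set $\scZ=\{0,\frac12\}\times\D$. The ratio
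$\tilde\varrho/\varrho$ is locally constant on $\scZ$, so
$\scD_1\log(\tilde\varrho/\varrho)=0$ there. For $w\in\scZ$, the kernel
function at $w$ lies in the quotient, and by (Q3) it spans the corresponding
joint eigenspace of the adjoint action. An isomorphism would therefore preserve
the angle between the kernel functions at $(0,0)$ and $(\frac12,0)$. But the
squared cosine of this angle is $3/4$ for $K$ and $9/16$ for $\tilde K$.

\section{Some closing Remarks}

\subsection{}
In \cite{DM2} the ambient modules are taken in the rank one Cowen--Douglas
class, where (Q3) is not assumed. The proof extends to that setting. There the
metrics are positive, and every bounded functional $\ell$ on $\scM$ with
$\ell(fh)=f(p)\ell(h)$ for all $f\in\scA(\Omega)$ and $h\in\scM$ is a multiple
of evaluation at $p$. Density was used in the proof only to obtain
$V^*y_\alpha=x_\alpha$, and this can be seen as follows instead.

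Choose $e\in\scM$ with $e(p)\neq0$, let $\psi$ be the germ $(VPe)/e$, and put
$Rh=VPh-\psi h$ for $h\in\scM$. Then $Re=0$, $R(fh)\equiv fRh$, and
\[
\ell_\alpha(h):=(Rh)_\alpha=\inner{h}{V^*y_\alpha-x_\alpha},
\qquad\alpha\in\Lambda .
\]
If some $\ell_\alpha$ is nonzero, take one with $|\alpha|$ least. Since
$\beta\leq\alpha$ implies $\beta\in\Lambda$, we get
$\ell_\alpha(fh)=\sum_{\beta\leq\alpha}f_{\alpha-\beta}\ell_\beta(h)
=f(p)\ell_\alpha(h)$. So $\ell_\alpha$ is a multiple of evaluation at $p$. It
vanishes at $e$, and hence is zero, a contradiction.

\subsection{}
Condition \eqref{star} has a coordinate-free meaning: the two hermitian line
bundles are locally isometric over the non-reduced hypersurface $z_1^k=0$.
Moreover,
\[
\sum_{\alpha,\beta\neq0}(\log\varrho)_{\alpha\beta}\,z^\alpha\bar z^\beta
=\log\frac{K(z,z)K(p,p)}{|K(z,p)|^2}
\]
is Calabi's diastasis \cite{Cal} based at $p$, or equivalently the logarithm of
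the normalized kernel of \cite{CS} on the diagonal. The diastasis classifies
$\scM$. By \eqref{mixed}, its class modulo $(z_1^k,\bar z_1^k)$ classifies
$\scQ$.

\begin{thebibliography}{99}

\bibitem{Cal}
E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2)
\textbf{58} (1953), 1--23.

\bibitem{ChD}
L.~Chen and R.~G. Douglas, \emph{A local theory for operator tuples in the
Cowen--Douglas class}, Adv. Math. \textbf{307} (2017), 754--779.

\bibitem{CD}
M.~J. Cowen and R.~G. Douglas, \emph{Complex geometry and operator theory},
Acta Math. \textbf{141} (1978), 187--261.

\bibitem{CS}
R.~E. Curto and N.~Salinas, \emph{Generalized Bergman kernels and the
Cowen--Douglas theory}, Amer. J. Math. \textbf{106} (1984), 447--488.

\bibitem{Deb}
P.~Deb, \emph{On unitary invariants of quotient Hilbert modules along smooth
complex analytic sets}, Bull. Sci. Math. \textbf{169} (2021); arXiv:1708.06964.

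\bibitem{DM1}
R.~G. Douglas and G.~Misra, \emph{Geometric invariants for resolutions of
Hilbert modules}, Oper. Theory Adv. Appl., vol.~104, Birkh\"auser, 1998,
pp.~83--112.

\bibitem{DM2}
R.~G. Douglas and G.~Misra, \emph{Equivalence of quotient Hilbert modules},
Proc. Indian Acad. Sci. (Math. Sci.) \textbf{113} (2003), 281--291.

\bibitem{DMq}
R.~G. Douglas and G.~Misra, \emph{On quasi-free Hilbert modules}, New York J.
Math. \textbf{11} (2005), 547--561.

\bibitem{DM}
R.~G. Douglas and G.~Misra, \emph{Equivalence of quotient Hilbert modules --
II}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2229--2264;
arXiv:math/0507553.

\bibitem{DMV}
R.~G. Douglas, G.~Misra, and C.~Varughese, \emph{On quotient modules -- the
case of arbitrary multiplicity}, J. Funct. Anal. \textbf{174} (2000), 364--398.

\bibitem{Mis}
G.~Misra, \emph{Operators in the Cowen--Douglas class and related topics},
arXiv:1901.03801.

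\end{thebibliography}
\end{document}
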